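# Sharp convergence, eventual smoothness and convexity of the free boundary for degenerate diffusion with a drift potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the porous medium equation with a confining $C^2$ potential, for all $m>1$ and in all dimensions. We find the optimal exponential rate at which the free boundary converges, together with its first-order asymptotics. The potential need not be convex. For smooth potentials the free boundary becomes $C^\infty$ in finite time and converges in every $C^k$. We also answer a question of Kim and Lei: the support becomes convex in finite time if the limiting boundary is positively curved, but this can fail for a smooth strictly convex potential.

## 1. Introduction

Let $n\ge1$, $m>1$ and $\nu=1/(m-1)$. If $\rho_t=\Delta\rho^m+\operatorname{div}(\rho b)$, the pressure $u=\frac m{m-1}\rho^{m-1}$ solves
$$u_t=(m-1)u\Delta u+|\nabla u|^2+b\cdot\nabla u+(m-1)u\operatorname{div}b.\tag{1}$$
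Our main case is $b=\nabla\Phi$ with $\Phi\in C^2(\mathbb R^n)$. Write $\Omega_t=\{u(\cdot,t)>0\}$ and $\Gamma_t=\partial\Omega_t$.

### Previous results

Kim and Lei [KL] proved that $\Gamma_t$ converges in the Hausdorff distance $d_H$ when $\Phi$ is strictly convex, and claimed an exponential rate. Lei [L] withdrew the rate. Kim's erratum [K] restores it for $1<m<2$ and gives a partial estimate for $m\ge2$. Both [KL] and [L] ask whether the interface becomes convex in finite time for general convex potentials. Exponential decay in $L^1$ for uniformly convex $\Phi$ is classical [CJMTU, O].

Much more is known for $\Phi=|x|^2/2$, where (1) is a rescaling of the equation without drift. Lee and Vázquez [LV] proved eventual concavity. Kienzler, Koch and Vázquez [KKV] proved eventual smoothness and sharp bounds on the support. Seis [S] obtained finer spectral asymptotics.

For general smooth drifts, Kim and Zhang [KZ2] proved $C^{1,\alpha}$ regularity of the free boundary under cone monotonicity and further assumptions. The recent smoothness theorem of Liu, Wang and Zhou [LWZ] concerns $b=0$. In dimension one, Zhang [Z] proved regularity for nonlocal drifts, and Deng [D] proved exponential convergence for aggregation–diffusion by linearization.

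### New results

We assume the following.

**(H)** $W$ is a bounded connected component of $\{\Phi<L\}$. The initial pressure $u_0$ is continuous, satisfies $0\le u_0\le(L-\Phi)\mathbf 1_W$, and is not identically equal to either bound. If $c<L$ is defined by $\int_W(c-\Phi)_+^\nu=\int u_0^\nu$, then $\nabla\Phi\ne0$ on $\overline W\cap\{\Phi\ge c\}$.

If $\Phi$ is convex and tends to infinity, (H) holds for every continuous, compactly supported $u_0\ge0$, $u_0\not\equiv0$. So it covers the setting of [L]. Set
$$P=c-\Phi,\qquad \Omega=W\cap\{P>0\},\qquad\Gamma=\partial\Omega .$$
Hypothesis (H) places no restriction on the critical points inside $\Omega$.

The linearized operator is $\mathcal L\varphi=-(m-1)P\Delta\varphi-\nabla P\cdot\nabla\varphi$. We realize it as the self-adjoint operator associated with
$$\langle\varphi,\psi\rangle=\nu\int_\Omega P^{\nu-1}\varphi\psi,\qquad \mathcal E(\varphi,\psi)=\int_\Omega P^\nu\nabla\varphi\cdot\nabla\psi,$$
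with form core $C^1(\overline\Omega)$. We write $\|\varphi\|^2=\langle\varphi,\varphi\rangle$. The spectrum is discrete (Lemma 8). Let $\lambda$ be the least positive eigenvalue.

**Theorem 1.** Assume $\Phi\in C^2$ and (H). There are $\alpha=\alpha(n,m)>0$, constants $\gamma,C,T>0$, and $\psi\in C^{1,\alpha}(\mathbb R^n)$ with $\psi|_\Omega\in\ker(\mathcal L-\lambda)$, such that the following hold for $t\ge T$.

(a) $\Gamma_t$ is a $C^{1,\alpha}$ hypersurface, and
$$\|u(\cdot,t)-P-e^{-\lambda t}\psi\|_{C^{1,\alpha}(\overline{\Omega_t})}\le Ce^{-(\lambda+\gamma)t}.\tag{2}$$

(b) $\Gamma_t=\{x+h(x,t)\mathbf n(x):x\in\Gamma\}$, where $\mathbf n$ is the outer normal, and $e^{\lambda t}h\to\psi/|\nabla\Phi|$ in $C^1(\Gamma)$. In particular
$$\lim_{t\to\infty}e^{\lambda t}d_H(\Gamma_t,\Gamma)=\max_\Gamma\frac{|\psi|}{|\nabla\Phi|}.\tag{3}$$

(c) The rate is optimal. The limit (3) is positive unless $\psi\equiv0$ in $\Omega$, and there are data with the same equilibrium for which it is positive.

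(d) If $\Phi\in C^\infty$, then $\Gamma_t$ and $\psi$ are $C^\infty$, and $u$ is $C^\infty$ up to the free boundary. Estimate (2) and the convergence in (b) hold in every $C^k$, with $C$ depending on $k$.

(e) If $D^2\Phi\ge k_0I$ in $\Omega$, then $\lambda\ge k_0$.

**Theorem 2.** (a) Assume $\Phi\in C^\infty$ and (H). If $D^2\Phi$ is positive definite on the tangent spaces of $\Gamma$, then $\Omega_t$ is strictly convex for all large $t$. If $D^2\Phi>0$ on $\overline\Omega$, then also $D^2u<0$ on $\overline{\Omega_t}$ for all large $t$.

(b) For every $m>1$ there are a smooth, strictly convex $\Phi:\mathbb R^2\to\mathbb R$ tending to infinity, and a compactly supported solution, such that $\Omega_t$ is nonconvex for all large $t$.

The regularity comes from a local theorem that needs no monotonicity assumption. Let $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r,t_0]$ and $Q_r=Q_r(0,0)$. A solution, continuous on $\overline{Q_1}$, is *$\delta$-flat* if
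$$(x_n+t-\delta)_+\le u\le(x_n+t+\delta)_+\quad\text{in }Q_1 .$$
Norms of space-time functions are Euclidean in $(x,t)$ unless stated otherwise.

**Theorem 3.** There are $\alpha\in(0,\frac12)$, $N\ge2$ and $\delta_*,C>0$, depending only on $n,m$, with the following property. Let $u$ be a $\delta$-flat solution of (1), with $\delta\le\delta_*$ and $\|b\|_{C^1(Q_1)}\le\delta^N$. Then in $Q_{1/4}$ we have $\{u>0\}=\{x_n>-t+g(x',t)\}$, and
$$\|g\|_{C^{1,\alpha}}+\|\nabla u-e_n\|_{C^\alpha(Q_{1/4}\cap\{u>0\})}\le C\delta .$$
If $b$ is smooth, then $g$ and $u|_{\{u>0\}}$ have bounded derivatives of all orders in $Q_{1/32}$. The bounds depend only on $n$, $m$, the order, and bounds for the derivatives of $b$.

To my knowledge these results are new for general potentials and drifts. For $m\ge2$ this includes the existence of any exponential rate for $d_H(\Gamma_t,\Gamma)$.

## 2. Quoted results and a barrier

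A *solution* of (1) is a continuous $u\ge0$ that is $C^{2,1}$ where positive and whose density is a weak solution with $\nabla\rho^m\in L^2_{\rm loc}$. The $C^{2,1}$ condition is automatic for smooth $b$. It is also automatic for $b=\nabla\Phi$ with $\Phi\in C^2$. Indeed, interior estimates make $\nabla u$ locally Hölder continuous in $\{u>0\}$, and there $f=u-P$ solves
$$f_t=(m-1)u\Delta f+\nabla u\cdot\nabla f,\tag{4}$$
to which Schauder theory applies.

Besides classical elliptic and parabolic theory, we use four results.

**(T1)** ([BH]; see also [KL].) For $\Phi\in C^2$, the no-flux problem in a ball has a unique continuous weak solution. It conserves mass and obeys the comparison principle. It converges uniformly to some $u_\infty$ for which $u_\infty+\Phi$ is locally constant on $\{u_\infty>0\}$.

The functions $(a-\Phi)_+\mathbf 1_W$, $a\le L$, are stationary. Under (H), the solution in a large ball therefore stays supported in $\overline W$. It is the solution on $\mathbb R^n$ studied in [KL, L].

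**(T2)** Bounded weak solutions with bounded drift satisfy interior Hölder estimates depending only on $n,m$ and these bounds [DB, KZ1]. For $b=0$, the Dirichlet problem in $Q_1$ with continuous nonnegative data has a continuous solution, and comparison holds [A, V].

**(T3)** ([KKV, Theorem 1].) Let $v$ be a $\delta$-flat solution with $b=0$ and $\delta\le\delta_0(n,m)$. Then $v$ is smooth up to its free boundary in $Q_{1/2}$. Each derivative of $v-x_n-t$ is $O(\delta)$ on $Q_{1/2}\cap\{v>0\}$. (For pure time derivatives, use the equation.)

**(T4)** Let $\mathcal B_r=\{|x'|\le r,\ 0\le y\le r,\ -r\le t\le0\}$. Let $C^\alpha_s$ be the Hölder space for the cycloidal distance of [DH, FP]. It satisfies $C^\alpha\subset C_s^\alpha\subset C^{\alpha/2}$. Write $v\in C_s^{2+\alpha}$ if $v,v_t,\nabla v,yD^2v\in C^\alpha_s$; then $yD^2v=0$ on $\{y=0\}$.

Let $Mv=v_t-ya^{ij}v_{ij}-\beta^iv_i$ have $C_s^\alpha$ coefficients, with $(a^{ij})$ uniformly elliptic and $\beta^n\ge\text{const}>0$ on $\{y=0\}$. For $v\in C_s^{2+\alpha}(\mathcal B_r)$ and $r'<r$,
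$$\|v\|_{C_s^{2+\alpha}(\mathcal B_{r'})}\le C\big(\|Mv\|_{C_s^\alpha(\mathcal B_r)}+\|v\|_{L^\infty(\mathcal B_r)}\big).$$
This is the local form of [FP, Theorem 1.1], which goes back to [DH]. Commutators with cutoffs involve only $v$ and $y\nabla v$, and are absorbed by the interpolation inequalities of [FP, Lemma 3.2]. For $n=1$, add a dummy variable.

The next lemma controls the support wherever $u$ is small. Approximating barriers by positive ones is an idea from the viscosity theory (see [KL]).

**Lemma 4.** Let $D$ be a bounded space-time cylinder or truncated cone, and let $u\le\varepsilon$ be a solution on $\overline D$. Suppose $\zeta\in C^{2,1}(\overline D)$ satisfies
$$\zeta_t-b\cdot\nabla\zeta>m|\nabla\zeta|^2+(m-1)\varepsilon\big(|\Delta\zeta|+|\operatorname{div}b|\big)\quad\text{on }\overline D .$$
If $u\le\zeta_+$ on the parabolic boundary, then $u\le\zeta_+$ in $\overline D$.

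*Proof.* For $\eta>0$ let $S(s)=\eta\log(1+e^{s/\eta})$. Then
$$S>s_+,\qquad 0<S'<1,\qquad SS''\le S',\qquad S/S'\le S+\eta .$$
Suppose $u$ touches $S(\zeta)$ for a first time. At the contact point $0<u=S(\zeta)\le\varepsilon$, so $u$ is classical there, and $S(\zeta)$ satisfies (1) with "$\le$". Dividing by $S'$ gives
$$\zeta_t-b\cdot\nabla\zeta\le m|\nabla\zeta|^2+(m-1)\big(\varepsilon|\Delta\zeta|+(\varepsilon+\eta)|\operatorname{div}b|\big).$$
This is false for small $\eta$. Hence $u<S(\zeta)$, and we let $\eta\to0$. ∎

## 3. Proof of Theorem 3

We follow Caffarelli's improvement-of-flatness scheme, using (T3) for the unperturbed equation. Put $\ell_p=p\cdot x+|p|^2t$. Call $(x,t)$ a free boundary point if $x\in\partial\{u(\cdot,t)>0\}$.

**Lemma 5.** There are $N\ge2$, $\theta\in(0,2^{-N})$ and $\delta_1,C>0$, depending only on $n,m$, with the following property. Suppose $u$ is $\delta$-flat, $\delta\le\delta_1$, $\|b\|_{C^1}\le\delta^N$, and the origin is a free boundary point. Then for some $p$ with $|p-e_n|\le C\delta$,
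$$(\ell_p-\theta\delta/8)_+\le u\le(\ell_p+\theta\delta/8)_+\quad\text{in }Q_{3\theta}.$$

*Proof.* We choose $N$ first, then $\theta$ small, then $\delta_1\ll\theta^2$. The constants $C,C_0$ do not depend on $\theta$.

*Step 1: removing the drift.* Let $v$ solve (1) with $b=0$ and the same parabolic boundary values as $u$. By comparison, $v$ is $\delta$-flat. Let $\rho,\varrho$ be the densities of $u,v$, let $e=\rho-\varrho$, and let $G$ be the inverse of $-\Delta$ on $B_1$ with zero boundary values. Then
$$Ge(t)=\int_{-1}^t\big[\varrho^m-\rho^m+G\operatorname{div}(\rho b)\big]\,ds,$$
because both sides are continuous, vanish on $\partial B_1$, and have the same Laplacian. So $Ge$ is $C^1$ in time with values in $L^2$. Since $G$ is symmetric and positive,
$$0\le\tfrac12\int e\,Ge\Big|_{t=0}=\iint e\big[\varrho^m-\rho^m+G\operatorname{div}(\rho b)\big].$$
Thus $\iint|e|^{m+1}\le C\|b\|_\infty$. Interpolating with the Hölder estimates (T2), and taking $N$ large, we obtain $|u-v|\le\delta^2$ in $Q_{1/2}$.

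*Step 2: Taylor expansion.* By (T3), $\{v>0\}$ is the region above a Lipschitz graph in $Q_{1/2}$. Let $p$ be the value of $\nabla v$ at the free boundary point of $v$ with $x'=0$, $t=0$. This point is within $\delta$ of the origin, and there the equation gives $v_t=|p|^2$.

By Taylor's formula, $|v-\ell|\le C\delta\theta^2$ on $\overline{\{v>0\}}\cap Q_{20\theta}$, where $\ell=\ell_p+d$ and $|d|\le2\delta$. At points of $Q_{5\theta}$ where $v=0$, moving in the direction $e_n$ to the free boundary shows $\ell\le C\delta\theta^2$. Hence
$$|u-\ell_+|\le\varepsilon:=C_0\delta\theta^2\quad\text{in }Q_{5\theta}.\tag{5}$$

*Step 3: the support.* Let $R=16mn\varepsilon$, and let $(x_1,t_1)\in Q_{3\theta}$ satisfy $\ell(x_1,t_1)\le-4R$. Consider the cone
$$\overline D=\{t_1-\theta\le t\le t_1,\ |x-x_1|\le3R+(t_1-t)/4\}\subset Q_{5\theta}.$$
On it $\ell\le-(t_1-t)/2$, so $u\le\varepsilon$. On its bottom $x_n+t\le-\theta/2+C\delta<-\delta$, so $u=0$. With $a=1/(16m)$, set
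$$\zeta=a\Big(\sqrt{|x-x_1|^2+R^2}-2R-(t_1-t)/4\Big).$$
Then $\zeta_t=a/4$, $|\nabla\zeta|\le a$ and $|\Delta\zeta|\le an/R$. On the lateral boundary $\zeta\ge aR\ge\varepsilon$. Lemma 4 applies and gives $u(x_1,t_1)=0$.

With (5), this gives $(\ell-\varepsilon)_+\le u\le(\ell+4R+\varepsilon)_+$ in $Q_{3\theta}$. Since the origin is a free boundary point, $|d|\le4R+\varepsilon$. The total error is at most $C\delta\theta^2\le\theta\delta/8$. ∎

**Iteration.** Let $z_0=(x_0,t_0)\in Q_{1/2}$ be a free boundary point. The function $\tilde u(x,t)=u(x_0+x-b(z_0)t,\,t_0+t)$ solves (1) with a drift that vanishes at the origin and has derivative at most $2\delta^N$.

Put $r_k=\theta^k/8$ and $\delta_k'=48\delta2^{-k}$. We claim there are vectors $p_k$, with $p_0=e_n$ and $|p_{k+1}-p_k|\le C\delta_k'$, such that
$$(\ell_{p_k}-\delta_k'r_k/2)_+\le\tilde u\le(\ell_{p_k}+\delta_k'r_k/2)_+\quad\text{in }Q_{2r_k}.$$
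For $k=0$ this follows from flatness. Given $p_k$, write $p_k=\sigma Oe_n$ with $O$ orthogonal and $\sigma=1+O(\delta)$. The function $\tilde u(r_kOx,r_kt/\sigma)/(\sigma r_k)$ is a $\delta'_k$-flat solution. Its drift has $C^1$ norm at most $10r_k\delta^N\le(\delta_k')^N$. Lemma 5 gives a vector $p$, and $p_{k+1}=\sigma Op$ proves the claim.

Let $p=\lim p_k$, define $\alpha$ by $\theta^\alpha=1/2$, and set
$$\ell^{z_0}=p\cdot(x-x_0)+\big(|p|^2+b(z_0)\cdot p\big)(t-t_0).$$
Then $|p-e_n|\le C\delta$, and
$$(\ell^{z_0}-C\delta r^{1+\alpha})_+\le u\le(\ell^{z_0}+C\delta r^{1+\alpha})_+\quad\text{in }Q_r(z_0),\quad r\le\tfrac18.\tag{6}$$

**The $C^{1,\alpha}$ estimates.** By flatness and (6), each line parallel to $e_n$ through $Q_{1/4}$ contains exactly one free boundary point. This defines $g$.

Let $z_0,z_1$ be free boundary points at a small distance $r$, with $t_1\le t_0$. Comparing (6) for both on $Q_{r/4}(x_1+re_n,t_1)$ gives
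$$|\nabla_{x,t}\ell^{z_0}-\nabla_{x,t}\ell^{z_1}|\le C\delta r^\alpha.\tag{7}$$
Together, (6) and (7) give $\|g\|_{C^{1,\alpha}}\le C\delta$.

Now let $z$ lie at height $d\le1/16$ above the free boundary point $z_0$. For $\xi\in Q_{1/4}$ put
$$U(\xi)=u(z+d\xi)/d,\qquad Z(\xi)=(u-\ell^{z_0})(z+d\xi)/d .$$
By (6), $\frac13\le U\le2$ and $|Z|\le C\delta d^\alpha$. The equation for $U$ is uniformly parabolic. Hence $U$ and $\nabla U$ have interior bounds in every parabolic Hölder space of exponent less than one. Moreover
$$Z_t=(m-1)U\Delta Z+(\nabla U+p+b)\cdot\nabla Z+F,$$
where $F=(b-b(z_0))\cdot p+(m-1)u\operatorname{div}_xb=O(\delta d)$. The $W^{2,1}_q$ estimates bound the parabolic $C^{2\alpha}$ norm of $\nabla Z$ on smaller cylinders by $C\delta d^\alpha$. Thus
$$|\nabla u(z)-p|\le C\delta d^\alpha,\qquad[\nabla u]_{C^\alpha(Q_{d/8}(z))}\le C\delta .$$
For $d>1/16$, argue in the same way using flatness in place of (6).

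To estimate the Hölder quotient of $\nabla u$ at two points, let $z$ be the later one. If the other lies in $Q_{d/8}(z)$, use the second bound. Otherwise use the first bound and (7). This proves the estimate for $\nabla u$.

**Smoothness.** If $b$ is smooth, then $F=O(d)$ in the rescaled $C^1$ norm. Interior Schauder estimates and the same patching give $u_t,\,uD^2u\in C^\alpha$ up to the free boundary.

As in [DH], define $w$ by $u(x',w(x',y,t),t)=y$. Then $w\in C_s^{2+\alpha}(\mathcal B_{1/10})$. With $J=1+|\nabla'w|^2$,
$$w_t=(m-1)y\Big[\Delta'w-\frac{2\nabla'w\cdot\nabla'w_y}{w_y}+\frac{Jw_{yy}}{w_y^2}-w_y\operatorname{div}b\Big]-\frac J{w_y}+b'\cdot\nabla'w-b_n.\tag{8}$$
The linearization has the form in (T4), up to a zeroth-order term, with $\beta^n=J/w_y^2$ on $\{y=0\}$.

Call derivatives in $(x',t)$ tangential. Applying (T4) to tangential difference quotients shows that the first tangential derivatives of $w$ are in $C_s^{2+\alpha}$ on smaller boxes. Suppose this holds up to order $k\ge1$, and differentiate (8) tangentially $k$ times. The difference quotients of the $k$-th derivatives solve the linearized equation with right side bounded in $C_s^\alpha$, because every second derivative in (8) occurs linearly and with a factor $y$. By (T4) and induction, all tangential derivatives are in $C_s^{2+\alpha}$.

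Let $\mathcal A_k$ be the class of functions which, together with all their tangential derivatives, have $k$ continuous $y$-derivatives up to $y=0$. We know that $w,yw_y\in\mathcal A_1$. Suppose $w,yw_y\in\mathcal A_k$. With $q=1/w_y$, equation (8) reads
$$(m-1)yq_y+q=R_0+yR_1=:R .$$
Here $R_0$ is a smooth function of the coordinates and of tangential derivatives of $w$, while $R_1$ also involves tangential derivatives of $w_y$. In $\partial_y^k(yR_1)$, derivatives of $w$ of order $k+1$ in $y$ occur linearly and with a factor $y$. Hence $R\in\mathcal A_k$. Since $q$ is bounded,
$$q(y)=\nu\int_0^1s^{\nu-1}R(sy)\,ds .$$
So $q$ and $yq_y=\nu(R-q)$ lie in $\mathcal A_k$, which gives $w,yw_y\in\mathcal A_{k+1}$. Therefore $w$ is smooth. Every step is quantitative, and Theorem 3 follows. ∎

## 4. Estimates near equilibrium

From now on assume (H). Let $\varepsilon(t)$ be the least $\varepsilon\ge0$ such that
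$$(P-\varepsilon)_+\le u(\cdot,t)\le(P+\varepsilon)_+\quad\text{in }W .$$
By comparison, $\varepsilon(t)$ is nonincreasing once it is below $L-c$. On $\Omega_t$, the function $f=u-P$ satisfies $|f|\le\varepsilon(t)$. When $\varepsilon(t)$ is small, $\Omega_t$ and $\Omega$ are within Hausdorff distance $C\varepsilon(t)$.

**Lemma 6.** $\varepsilon(t)\to0$ as $t\to\infty$.

*Proof.* The flow of $-\nabla\Phi$ preserves $W$ and the sublevel sets of $\Phi$. By (H), it carries $W$ into $\Omega$ in a fixed time. Pushing paths along this flow shows that $W\cap\{\Phi<a\}$ is connected for $c\le a\le L$.

On each component of $\{u_\infty>0\}$ we have $u_\infty=a-\Phi$ for some $a\le L$, and that component is a component of $W\cap\{\Phi<a\}$. If all these levels were below $c$, the mass would be too small. So some level satisfies $a\ge c$. Connectedness and conservation of mass then force $u_\infty=P\mathbf 1_\Omega$.

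Let $\eta=\sup_{t\ge t_0}\|u(\cdot,t)-u_\infty\|_\infty$, $\omega=\frac14\min_{\overline W\setminus\Omega}|\nabla\Phi|^2$ and $T_0=(L-c)/\omega$. On $(W\setminus\overline\Omega)\times(t_0,t_0+T_0]$ we have $u\le\eta$. Take
$$\zeta=\frac1{2m}\big(L-\Phi-\omega(t-t_0)\big)+\eta .$$
Then $\zeta_t-\nabla\Phi\cdot\nabla\zeta-m|\nabla\zeta|^2\ge\omega/(2m)$. Also $\zeta\ge\eta$ at time $t_0$ and on $\Gamma$, while $u=0$ on $\partial W$. For small $\eta$, Lemma 4 gives $u(\cdot,t_0+T_0)\le(P+2m\eta)_+$ in $W\setminus\Omega$. Hence $\varepsilon(t_0+T_0)\le2m\eta$, which tends to zero by (T1). ∎

The next estimate is linear in $\varepsilon$, although $\Phi$ is only $C^2$. Below we decrease $\alpha$ finitely many times without renaming it.

**Proposition 7.** For each $\tau\in(0,1]$ there are $\varepsilon_\tau,C_\tau>0$ with the following property. If $t\ge\tau$ and $\varepsilon(t-\tau)\le\varepsilon_\tau$, then $\Omega_t$ is a $C^{1,\alpha}$ domain with uniform bounds, and
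$$\|f(t)\|_{C^{1,\alpha}(\overline{\Omega_t})}+\|uD^2f(t)\|_{L^\infty(\Omega_t)}\le C_\tau\,\varepsilon(t-\tau).\tag{9}$$
If $\Phi$ is smooth, then $\Gamma_t$ is smooth, $u$ is smooth up to the free boundary, and $\|f(t)\|_{C^k(\overline{\Omega_t})}\le C_{k,\tau}$ for all $k$.

*Proof.* Put $\varepsilon=\varepsilon(t-\tau)$. Fix $x_*\in\Gamma$ and rotate so that $\nabla P(x_*)=\sigma e_n$ with $\sigma>0$. For $v=u,P,f$ define
$$\tilde v(x,s)=\frac1{\sigma r}\,v\big(x_*+r(x+se_n),\ t+rs/\sigma\big).$$
Then $\tilde u$ solves (1) with drift $\tilde b=e_n-\nabla\tilde P$, and $\|\tilde b\|_{C^1(Q_1)}\le Cr$. It is $C(r+\varepsilon/r)$-flat. Fix a small $\delta\le\delta_*$, then $r\le\sigma\tau$ small, then $\varepsilon_\tau$ small. Theorem 3 applies, uniformly in $x_*$.

Away from a fixed neighbourhood of $\Gamma$, either $u=0$ or (4) is uniformly parabolic. So it remains only to prove (9) near $x_*$. Equation (4) becomes
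$$\tilde f_s=(m-1)\tilde u\Delta\tilde f+(\nabla\tilde u+e_n)\cdot\nabla\tilde f.\tag{10}$$

We first check that $\tilde f$ is regular enough for (T4). At a free boundary point $z_0$, let $A$ be $\ell^{z_0}$ minus the first-order Taylor polynomial of $\tilde P$ at $z_0$. Since $\tilde P_s=\partial_n\tilde P$, we have $A_s=(p+e_n)\cdot\nabla A$. On the interior cylinders of Section 3, the rescaled function $Z=(\tilde f-A)/d$ is $O(d^\alpha)$ and solves
$$Z_s=(m-1)U\Delta Z+(\nabla U+e_n)\cdot\nabla Z+(\nabla U-p)\cdot\nabla A .$$
The last term is $O(d^\alpha)$ in the parabolic $C^{2\alpha}$ norm. Interior Schauder estimates and patching give $\tilde f_s,\nabla\tilde f,\tilde uD^2\tilde f\in C^\alpha$ up to the free boundary.

Next we flatten the boundary, as in Lieberman's regularized distance. Let $G(x',y,s)$ be the mollification of $g$ at scale $y$, using only past times. Then
$$\|G\|_{C^{1,\alpha}}\le C\delta,\qquad |D^kG|\le C_k\delta y^{1+\alpha-k}\quad(k\ge2).$$
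So $yD^2G$ is in $C^\alpha$ and vanishes at $y=0$. Define coordinates $Y=(x',y)$ by $x_n=y-s+G(x',y,s)$. In these coordinates $\tilde f\in C_s^{2+\alpha}$. The quotient $\tilde u/y$ is an average of $\partial_y\tilde u$, so it is in $C^\alpha$ and close to $1$.

Equation (10) takes the form $M\tilde f=0$, with the $C^\alpha$ coefficients
$$a^{ij}=(m-1)\frac{\tilde u}y\nabla Y^i\cdot\nabla Y^j,\qquad\beta^i=(m-1)\tilde u\Delta Y^i+(\nabla\tilde u+e_n)\cdot\nabla Y^i-Y_s^i .$$
On $\{y=0\}$ we have $\beta^n=1+O(\delta)$. Since $|\tilde f|\le C\varepsilon$, (T4) gives (9). ∎

## 5. The linearized operator

Put $\kappa=\frac12\min(\nu,1)$ and $\|g\|_*=\|(1+\mathcal L)^{-1}g\|$.

**Lemma 8.** The operator $\mathcal L$ has compact resolvent, and its kernel consists of the constants. For some $\vartheta\in(0,1)$,
$$\|g\|_{L^\infty(\Omega)}\le C\|g\|_*^\vartheta\|g\|_{W^{1,\infty}(\Omega)}^{1-\vartheta}.\tag{11}$$

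*Proof.* Integrating $\operatorname{div}(P^{\nu-\kappa}\varphi^2\nabla P)$ over $\Omega$, and using $\nabla P\ne0$ on $\Gamma$, gives the Hardy inequality
$$\int_\Omega P^{\nu-1-\kappa}\varphi^2\le C\big(\|\varphi\|^2+\mathcal E(\varphi,\varphi)\big).\tag{12}$$
With Rellich's theorem on interior subdomains, this gives compactness. The kernel is as stated because $\Omega$ is connected.

For (11), normalize $\|g\|_{W^{1,\infty}}=1$ and let $\mu=\|g\|_\infty$. Then $|g|\ge\mu/2$ on a set of weighted measure at least $\mu^{n+\nu}/C$. So $\mu^{n+\nu+2}\le C\|g\|^2$. By the spectral theorem,
$$\|g\|\le\|g\|_*^{1/3}\|(1+\mathcal L)^{1/2}g\|^{2/3}\le C\|g\|_*^{1/3}.\qquad∎$$

The next lemma shows that every nonzero eigenfunction moves the free boundary. The proof adapts the frequency method of Almgren and Garofalo–Lin.

**Lemma 9.** If $\psi\in C^1(\overline\Omega)$ solves $\mathcal L\psi=\lambda\psi$ and vanishes on $\Gamma$, then $\psi\equiv0$.

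*Proof.* By interior regularity, $\psi\in C^2(\Omega)$. For small $r\ge0$ write $[g](r)=\int_{\overline\Omega\cap\{P=r\}}g\,|\nabla P|^{-1}dS$. For a $C^1$ vector field $Y$ we have $[Y\cdot\nabla P]'=[\operatorname{div}Y]$. Set
$$H=[\psi^2|\nabla P|^2],\quad I=[\psi\nabla\psi\cdot\nabla P],\quad K=\Big[\frac{(\nabla\psi\cdot\nabla P)^2}{|\nabla P|^2}\Big],\quad G=[|\nabla\psi|^2].$$
Then $I^2\le HK\le HG$ and $H'=2I+O(H)$. The equation gives $(r^\nu I)'=r^\nu G-\lambda\nu r^{\nu-1}[\psi^2]$. Hence
$$I'\ge G-\frac{\nu I}r-\frac{CH}r,\qquad r^{\nu-1}I\le\int_0^rs^{\nu-1}G\,ds.\tag{13}$$

Now take $Y=P^\nu\big(|\nabla\psi|^2X-2(X\cdot\nabla\psi)\nabla\psi\big)$ with $X=\nabla P/|\nabla P|^2$. Its divergence is
$$\nu P^{\nu-1}|\nabla\psi|^2+O(P^\nu|\nabla\psi|^2)+2\lambda\nu P^{\nu-1}\psi\,X\cdot\nabla\psi .$$
By Young's inequality,
$$\big(r^\nu(G-2K)\big)'\ge(\nu-Cr^\kappa)r^{\nu-1}G-Cr^{\nu-1-\kappa}H,$$
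$$(r^{\nu-\kappa}H)'\ge\tfrac12(\nu-\kappa)r^{\nu-1-\kappa}H-Cr^{\nu+1-\kappa}G .$$
Add a large multiple of the second inequality to the first, integrate from $0$, and use the second part of (13). This gives
$$G-2K+Cr^{-\kappa}H\ge(\nu-Cr^\kappa)I/r .$$
By the first part of (13), $I'\ge2K-Cr^{\kappa-1}|I|-CH/r$. So wherever $H>0$, the quotient $Z=I/H$ satisfies
$$Z'\ge-Cr^{\kappa-1}|Z|-C/r .$$

Suppose $H(r_1)>0$ for a small $r_1$. Let $r_0\in[0,r_1)$ be the last zero of $H$ before $r_1$. Gronwall's inequality, run backwards from $r_1$, gives $Z\le C(1+|\log r|)$ on $(r_0,r_1]$. Thus $(\log H)'=2Z+O(1)$ has an integrable upper bound there. This contradicts $H(r_0)=0$.

So $\psi$ vanishes near $\Gamma$. Interior unique continuation gives $\psi\equiv0$. ∎

## 6. Proof of Theorem 1

Fix $\tau\in(0,1]$; constants may depend on $\tau$. By Lemma 6 and a time translation, we may assume that $\varepsilon_0=\varepsilon(0)$ is as small as we wish.

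For $t\ge\tau$, extend $f(t)$ from $\Omega_t$ to $\mathbb R^n$ by Stein's extension operator. This operator is bounded on each $W^{k,\infty}$, uniformly in $t$, because the domains are uniformly Lipschitz. Thus $\|f(t)\|_{W^{1,\infty}}\le C\varepsilon(t-\tau)$.

We have $\varepsilon(t)=\sup_{\Omega_t}|f(t)|$. Indeed, starting from $x\in\Omega\setminus\Omega_t$, the flow of $\nabla P$ meets $\Gamma_t$ at a point $\bar x$, and $P(x)\le P(\bar x)=-f(\bar x,t)$. Consequently
$$\varepsilon(t)\le\|f(t)\|_{L^\infty(\Omega)}+C\varepsilon(t-\tau)^2.\tag{14}$$

**Step 1: linearization.** Let $\beta=\min(\frac12,\frac\nu4)$. We claim that for $t\ge\tau$ and $0\le s\le\tau$,
$$\|f(t+s)-e^{-s\mathcal L}f(t)\|_*+|\langle f(t),1\rangle|\le C\varepsilon(t-\tau)^{1+\beta}.\tag{15}$$
Put $\varepsilon=\varepsilon(t-\tau)$, which we may assume is positive, and $\eta=\sqrt\varepsilon$. Take a cutoff $\chi$ on $\Omega$ with $\chi=0$ on $\{P\le\eta\}$, $\chi=1$ on $\{P\ge2\eta\}$, and $|\nabla\chi|\le C/\eta$. On its support $u\ge\eta/2$. There, during $[t,t+s]$, (4) and (9) give
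$$f_t+\mathcal Lf=(m-1)f\Delta f+|\nabla f|^2=O(\varepsilon^2/\eta).$$

Let $\|(1+\mathcal L)\varphi\|\le1$. The strip $\{0<P<2\eta\}$ has weighted measure $O(\eta^\nu)$, and $P^\nu|\nabla\chi|\le CP^{\nu-1}$. Cauchy–Schwarz therefore gives
$$\langle\chi f_t,\varphi\rangle=-\mathcal E(f,\chi\varphi)+O(\varepsilon^2/\eta)=-\mathcal E(f,\varphi)+O(\varepsilon^2/\eta+\varepsilon\eta^{\nu/2}),$$
$$\langle\chi f,\mathcal L\varphi\rangle=\mathcal E(f,\varphi)+O(\varepsilon\eta^{\nu/2}).$$
Apply this with $\varphi(r)=e^{-(t+s-r)\mathcal L}\varphi_0$, where $\|(1+\mathcal L)\varphi_0\|\le1$. We get $\frac d{dr}\langle\chi f(r),\varphi(r)\rangle=O(\varepsilon^{1+\beta})$. Integrating, and using $\|(1-\chi)f\|\le C\varepsilon\eta^{\nu/2}$, bounds the first term of (15).

For the second term, use $\int_W(u^\nu-P_+^\nu)=0$. On $\{P\ge\eta\}$ the integrand is $\nu P^{\nu-1}(f+O(\varepsilon^2/\eta))$. On $\{P<\eta\}$ its modulus is at most $(P+\varepsilon)_+^\nu-(P-\varepsilon)_+^\nu$, whose integral is $O(\varepsilon\eta^\nu)$ by the coarea formula. This proves (15).

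**Step 2: the rate.** Let $q=e^{-\lambda\tau}$, $\varepsilon_k=\varepsilon(k\tau)$ and $A_k=\|f(k\tau)\|_*$. By (15), (14), (11) and Young's inequality, for $k\ge1$,
$$A_{k+1}\le qA_k+C\varepsilon_{k-1}^{1+\beta},\qquad\varepsilon_k\le\tfrac q2\varepsilon_{k-1}+C_1A_k.\tag{16}$$
Choose $\mu>0$ so that $\bar q=q+\mu C_1$ satisfies $\bar q^{1+\beta}<q$. For small $\varepsilon_0$, the quantity $B_k=A_k+\mu\varepsilon_{k-1}$ obeys $B_{k+1}\le\bar qB_k$. Hence $\varepsilon_k\le C\varepsilon_0\bar q^k$.

The first inequality in (16) now gives $A_k\le C\varepsilon_0q^k$. The second then gives
$$\varepsilon(t)\le C\varepsilon_0e^{-\lambda t}.\tag{17}$$

**Step 3: the profile.** Let $\Pi$ be the orthogonal projection onto $\ker(\mathcal L-\lambda)$, and put $F(t)=e^{\lambda t}f(t)$. By (15) and (17), $\Pi F(t)$ has a limit $\psi$, and
$$\|\psi-\Pi F(t)\|\le C\varepsilon_0^{1+\beta}e^{-\beta\lambda t}\qquad(t\ge\tau).\tag{18}$$
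Let $\lambda_+$ be the next distinct eigenvalue. By (15), $\|(1-\Pi)f(t)\|_*=O(e^{-\lambda't})$ for every $\lambda'<\min(\lambda_+,(1+\beta)\lambda)$. So $\|F(t)-\psi\|_*$ decays exponentially.

By (9) and (17), $F(t)$ is bounded in $W^{1,\infty}(\mathbb R^n)$ and in $C^{1,\alpha}(\overline{\Omega_t})$, and $uD^2F$ is bounded on $\Omega_t$. Every compact subset of $\Omega$ eventually lies in $\Omega_t$. Hence
$$\psi\in C^{1,\alpha}(\overline\Omega),\qquad P|D^2\psi|\le C.\tag{19}$$
Extend $\psi$ to $C^{1,\alpha}(\mathbb R^n)$. By (11), $F(t)-\psi$ decays exponentially in $L^\infty(\Omega)$. It also does so in $L^\infty(\Omega_t)$, since $\Omega_t$ is within $Ce^{-\lambda t}$ of $\Omega$. Interpolation on $\Omega_t$ proves (a), with a smaller $\alpha$.

**Step 4: the free boundary.** Extend the remainder in (2) to $C^{1,\alpha}(\mathbb R^n)$. This gives an extension $\hat f$ of $f|_{\Omega_t}$ with $e^{\lambda t}\hat f\to\psi$ in $C^1$.

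For large $t$, the function $P+\hat f$ is strictly decreasing along each short normal segment through $\Gamma$. Each such segment meets $\Gamma_t$, and must do so at the unique zero of $P+\hat f$. By the implicit function theorem, $\Gamma_t$ is a normal graph with $h\to0$ in $C^1$. Moreover
$$h(x,t)\int_0^1\nabla\Phi(x+sh\mathbf n)\cdot\mathbf n\,ds=\hat f(x+h\mathbf n,t).$$
Hence $e^{\lambda t}h\to\psi/|\nabla\Phi|$ in $C^1(\Gamma)$. Since $d_H(\Gamma_t,\Gamma)=\max|h|$, this proves (b).

**Step 5: smooth potentials.** Proposition 7 gives $\|F(t)\|_{W^{K,\infty}}\le C_Ke^{\lambda t}$ for every $K$. Step 3 gives $\|F(t+s)-F(t)\|_{L^\infty(\Omega)}\le Ce^{-\gamma_0t}$ for $s\in[0,1]$ and some $\gamma_0>0$.

Interpolating with $K\gg k$ bounds these increments by $C_ke^{-\gamma_0t/2}$ in $C^k(\overline\Omega)$. So $\psi\in C^\infty(\overline\Omega)$, and we choose its extension to be smooth. The same interpolation for $F(t)-\psi$ on $\Omega_t$, followed by Step 4, proves (d).

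**Step 6: optimality.** The first assertion of (c) is Lemma 9. For the second, choose $\varphi\in C_c^\infty(\Omega)$ with $\langle\varphi,1\rangle=0$ and $\|\Pi\varphi\|=1$. For small $s>0$ define
$$u_0^\nu=(P^\nu+s\nu P^{\nu-1}\varphi)\mathbf 1_\Omega .$$
This datum satisfies (H), has the same equilibrium, and has $\varepsilon_0\le C_2s$.

For $\zeta\in C_c^\infty(\Omega)$,
$$\frac d{dt}\int u^\nu\zeta=\int\Big(\frac{u^{\nu+1}}{\nu+1}\Delta\zeta-u^\nu\nabla\Phi\cdot\nabla\zeta\Big).$$
The right side vanishes for $u=P$, so its modulus is at most $C_\zeta s$. Hence
$$|\langle f(\tau)-s\varphi,\zeta\rangle|\le C_\zeta(\tau s+s^2).$$
Also $\|f(\tau)\|_{L^\infty(\Omega)}\le C_2s+C_\tau s^2$. Therefore
$$\langle f(\tau),\Pi\varphi\rangle\ge s-C_3s\|\zeta-\Pi\varphi\|-C_\zeta\tau s-C_{\zeta,\tau}s^2,$$
where $C_3$ is independent of $\zeta$ and $\tau$, and $C_\zeta$ is independent of $\tau$.

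Choose $\zeta$ close to $\Pi\varphi$, then $\tau$ small, then $s$ small. We obtain $\|\Pi f(\tau)\|\ge s/2$. By (18), $\|\psi\|\ge s/2-C_\tau s^{1+\beta}>0$. This proves (c).

**Step 7: the lower bound on $\lambda$.** Step 6 provides a nonzero eigenfunction satisfying (19). It lies in $W^{3,2}_{\rm loc}(\Omega)$. Expand $\|\mathcal L\psi\|^2$ and integrate by parts twice on $\{P>r\}$. By (19) the boundary terms are $O(r^\nu)$. We obtain the Bochner-type identity (compare [O])
$$\lambda\,\mathcal E(\psi,\psi)=\|\mathcal L\psi\|^2=\int_\Omega P^\nu D^2\Phi(\nabla\psi,\nabla\psi)+\frac1{\nu+1}\int_\Omega P^{\nu+1}\Big(|D^2\psi|^2+\frac{(\Delta\psi)^2}\nu\Big).$$
This gives (e). ∎

## 7. Proof of Theorem 2

**Part (a).** By Theorem 1(d), $\Gamma_t\to\Gamma$ in $C^2$, and $\Omega_t$ is diffeomorphic to the connected set $\Omega$. So for large $t$, $\Omega_t$ is a bounded connected domain with positively curved boundary. Hence it is strictly convex. The second assertion follows from $\|D^2u+D^2\Phi\|_{L^\infty(\Omega_t)}\to0$.

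**Part (b).** We construct a potential with an explicit first eigenfunction that bends $\Gamma$ the wrong way at a point of zero curvature.

*The potential.* For $k\in(0,1]$ and $(x,y)$ near the origin, let
$$\Phi=-\log\cos x+k^{-4}(\cos x\,\sinh y)^4,\qquad\psi_1=\sin x\,\cosh y .$$
The function $\psi_1$ is harmonic, and its gradient is orthogonal to that of $\cos x\sinh y$. Thus $\nabla\Phi\cdot\nabla\psi_1=\psi_1$, and $\mathcal L\psi_1=\psi_1$ for every $m$.

Use the coordinates $(x,Y)$, with $y=kY$. Uniformly in $k$, near the origin,
$$\Phi_{xx}\ge\tfrac12,\qquad\Phi_{YY}\ge6Y^2,\qquad\Phi_{xY}=O(|Y|^3).$$
So on a fixed disc $B_{3r}$ in these coordinates, the Hessian is positive definite off the axis $\{Y=0\}$. On the axis it is positive in the direction of the axis. Hence $\Phi$ is strictly convex on $B_{3r}$. Fix $c>0$, independent of $k$, such that $\{\Phi\le c\}\cap B_{3r}\subset B_{r/2}$.

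Replace $\Phi$ by the standard regularized maximum of $\Phi$ and $M(x^2+Y^2-4r^2)$, with $M$ large. This equals $\Phi$ on $B_r$ and equals the quadratic near $\partial B_{3r}$. Continue it by the quadratic. The Hessian of a regularized maximum dominates a convex combination of the two Hessians. So the new potential is smooth, strictly convex, tends to infinity, and has the same set $\Omega$.

*For small $k$, $\lambda=1$ and this eigenvalue is simple.* Suppose not. Write $P_k=c-\Phi$ in the coordinates $(x,Y)$. Along a sequence $k\to0$ there are functions $\varphi_k$, orthogonal to $1$ and $\psi_1$, with
$$\nu\int P_k^{\nu-1}\varphi_k^2\,dx\,dY=1,\qquad\int P_k^\nu\big(\varphi_{k,x}^2+k^{-2}\varphi_{k,Y}^2\big)\,dx\,dY\le1 .$$
On $B_r$, $P_k$ converges smoothly to $P_0=p(x)-Y^4\cos^4x$, where $p=c+\log\cos x$. So (12) holds uniformly in $k$, which prevents concentration at the boundary.

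By Rellich's theorem, a subsequence converges to a function $\varphi=\varphi(x)$ on $(-x_0,x_0)=\{p>0\}$. Integrating out $Y$ gives
$$\int B\varphi=\int B\varphi\sin x=0,\qquad\int A\varphi'^2\le1=\int B\varphi^2,\tag{20}$$
where, for a constant $c_\nu>0$,
$$A=\frac{c_\nu\,p^{\nu+1/4}}{\cos x},\qquad B=\frac{c_\nu(\nu+\frac14)\,p^{\nu-3/4}}{\cos x}.$$
These weights satisfy $(A\cos x)'=-B\sin x$ and $\int B\sin x=0$.

We use the classical Cauchy–Schwarz proof of the one-dimensional Poincaré inequality, as in the work of M.-F. Chen. For $x<x'$,
$$(\varphi(x')-\varphi(x))^2\le(\sin x'-\sin x)\int_x^{x'}\frac{\varphi'(s)^2}{\cos s}\,ds .$$
Integrate against $B(x)B(x')$ over $\{x<x'\}$ and divide by $\int B$. This gives
$$\int B\varphi^2\le\int\frac{\varphi'(s)^2}{\cos s}\Big(\int_s^{x_0}B\sin x\,dx\Big)ds=\int A\varphi'^2 .$$
By (20) equality holds, so $\varphi'$ is a multiple of $\cos x$. The orthogonality conditions then force $\varphi=0$, a contradiction.

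*Nonconvexity.* Fix such a $k$. By Theorem 1(c) there is a solution with $\psi=a\psi_1$ in $\Omega$ and $a\ne0$. Choose $z=(\pm x_0,0)\in\Gamma$, with the sign for which $\psi_{yy}(z)=\pm a\sin x_0$ is positive. Let $z_t$ be the point of $\Gamma_t$ on the $x$-axis near $z$.

On this axis $P_y=P_{xy}=P_{yy}=0$. So the tangent vector $\mathbf t=(-u_y/u_x,1)$ to $\Gamma_t$ at $z_t$ has first component $O(e^{-t})$. By Theorem 1(d),
$$D^2u(z_t,t)(\mathbf t,\mathbf t)=e^{-t}\big(\psi_{yy}(z)+o(1)\big)>0$$
for all large $t$. Convexity of $\Omega_t$ would require this quantity to be nonpositive. ∎
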